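# A short proof of existence and regularity of steady states for the stochastic Coleman–Gurtin equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glatt-Holtz, Martinez and Nguyen proved that the stochastic Coleman–Gurtin equation has invariant measures, and that all of them have stretched exponential moments in higher Sobolev norms, uniformly in the memory kernel. We derive the whole theorem from one energy inequality, written for powers of the Yosida approximation of the Laplacian. The regularized energies are finite on the whole phase space, so the inequality can be tested directly against any invariant measure. No control argument or special memory space is needed. As a complement, we remove the subquintic growth restriction for each fixed kernel.

## 1. Introduction

### Setting

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain. Let $A=-\Delta$ with Dirichlet conditions, and let $(e_j)$ be an orthonormal eigenbasis. Put $H^\sigma=D(A^{\sigma/2})$, with norm $\|u\|_\sigma$. We write $\|u\|=\|u\|_0$, and $|u|_q$ for the norm of $L^q(\mathcal O)$. Set
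$$M^k=L^2(\mathbb R_+,\mu(s)ds;H^{k+1}),\qquad \mathcal H^k=H^k\times M^k .$$
Every norm is taken to be $+\infty$ outside its space.

For $\kappa\in(0,1)$ and a cylindrical Wiener process $w$ on $H^0$, the equation for $U=(u,\eta)$ is
$$du=\Big(-\kappa Au-(1-\kappa)\int_0^\infty\mu(s)A\eta(t,s)\,ds+\varphi(u)\Big)dt+Q\,dw,\tag{1}$$
$$\eta(t,s)=\eta_0(s-t)\mathbf 1_{s>t}+\int_0^{s\wedge t}u(t-\tau)\,d\tau .\tag{2}$$
Formula (2) is the solution of $\partial_t\eta=-\partial_s\eta+u$ with $\eta(t,0)=0$.

The standing assumptions are those of [1].

* The kernel $\mu\in C^1([0,\infty))$ is positive, and $\mu'+\delta\mu\le0$ for some $\delta>0$.
* We have $\varphi\in C^1$ and $\varphi(0)=0$. For some $r>2$ and positive constants $a,a_1,a_2,a_3$,
$$\varphi'\le a,\qquad |\varphi(x)|\le a_1(1+|x|^{r-1}),\qquad x\varphi(x)\le-a_2|x|^r+a_3 .$$
* The operator $Q$ is bounded, symmetric and nonnegative, with $\sup_x\sum_j|Qe_j(x)|^2<\infty$ and $\Theta_1<\infty$. Here $\Theta_k=\sum_j\|Qe_j\|_k^2$.

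For each $U_0\in\mathcal H^0$ there is a unique adapted solution with
$$U\in C([0,\infty);\mathcal H^0),\qquad u\in L^2_{\rm loc}([0,\infty);H^1)\cap L^r_{\rm loc}([0,\infty);L^r)\quad\text{a.s.}$$
These solutions define a Feller semigroup $P_t$ on $\mathcal H^0$. The appendix recalls why, so that no result of [1] is used.

For an integer $m\ge2$, the regularity hypotheses of [1] are as follows.

**(R)** $d\le3$, $\Theta_m<\infty$, $\varphi\in C^{m-1}$, the derivatives $\varphi',\dots,\varphi^{(m-1)}$ grow at most polynomially, and $\varphi^{(i)}(0)=0$ for $2\le i\le2\lfloor m/2\rfloor-2$.

**(S)** $|\varphi'(x)|\le C(1+|x|^p)$ for some $p<4$.

**Theorem 1.**

(a) *The semigroup $P_t$ has an invariant probability measure.*

(b) *There are $\beta,C>0$ such that every invariant probability measure $\nu$ satisfies*
$$\int\exp\big(\beta\|U\|_{\mathcal H^k}^2\big)\,d\nu\le C,\qquad k=0,1 .$$

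(c) *Assume (R) and (S). There are $\beta,q\in(0,1)$ such that every invariant probability measure $\nu$ satisfies*
$$\int\exp\big(\beta\|U\|_{\mathcal H^m}^q\big)\,d\nu\le C,\qquad \int\|u\|_m^\theta\,\|u\|_{m+1}^2\,d\nu\le C_\theta\quad(\theta\ge0).$$
*In particular, $\nu(H^{m+1}\times M^m)=1$.*

*The constants depend only on $\mathcal O,\kappa,\delta,\varphi,Q,m$, and on $\theta$ where indicated. They are independent of $\mu$ and $\nu$.*

This contains the main theorem of [1] in its precise form, Theorems 2.4 and 2.5 there. The case $k=1$ of (b), valid in every dimension, is a by-product not stated in [1].

### The known proof

The proof in [1, Sections 3–5] has four components.

1. Time-dependent Lyapunov estimates are proved for all powers of the $\mathcal H^k$ norms, for smooth initial data.
2. A composite Lyapunov function and the exponential martingale inequality give stretched exponential moments.
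3. Tightness comes from a special memory space, which requires estimates on $\partial_s\eta$ and on a tail function, and the compactness lemma of Pata and Zucchi [2].
4. A second, feedback-controlled SPDE is shown to synchronize with the first and to obey analogous estimates. This transfers regularity to $\nu$.

The control method comes from Glatt-Holtz, Martinez and Richards [3] and Nguyen [4]. The recent work of Li, Xu, Li and Caraballo [5] on a fractional analogue also uses the special memory space and a control. I know of no other proof of the theorem.

### What is new

The control is needed in [1] because the $\mathcal H^k$ energy might be infinite on a set of positive $\nu$-measure. We avoid this by replacing $A$ in the energy with its bounded Yosida approximation. The main point is that the nonlinear estimates survive this replacement, including the one at level $k=2$ (Lemma 1).

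Components 1, 2 and 4 are then replaced by one application of invariance to a bounded test function (Lemma 3). Component 3 is replaced by the observation that integration of the past is a Hilbert–Schmidt operator. Sections 2–5 are the complete proof of Theorem 1. Section 6, which is not needed for it, proves the following extension.

**Theorem 2.** *Part (c) holds without (S), with constants that depend also on an upper bound for $\int_0^\infty\mu$.*

Several ingredients are classical. The history energy goes back to Dafermos [6]. The convexity argument for $k=1$ goes back to Brezis and Strauss [7]. Marinelli and Scarpa [8] used sub-Markovian resolvents to show that invariant measures of equations without memory live on $D(A)$. Agmon's inequality and the chain rule enter as in [1]. Bounded test functions are a standard way to estimate stationary moments. The integration operator of Section 5 appears, as a bounded operator, in [5].

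### Standard tools

Besides Sobolev embeddings and interpolation, we use the following facts.

* **Elliptic regularity** [9, Lemma 3.1]. For an integer $l\ge1$, the space $H^l$ consists of the $f\in W^{l,2}(\mathcal O)$ with $\Delta^jf|_{\partial\mathcal O}=0$ for $0\le 2j<l$. The two norms are equivalent on $H^l$.
* **Agmon's inequality.** For $d\le3$, we have $|v|_\infty\le C\|v\|_1^{1/2}\|v\|_2^{1/2}\le C\|v\|_1^{3/4}\|v\|_3^{1/4}$.
* **Itô's formula** [10, Theorem 2.1]. Let $dy=(f_1+f_2)dt+\Gamma dw$, with $\Gamma$ Hilbert–Schmidt on $H^0$ and $y(0)\in H^0$. Suppose that a.s., locally in time, $y\in L^2_tH^1\cap L^r_tL^r$, $f_1\in L^2_tH^{-1}$ and $f_2\in L^{r'}_tL^{r'}$. Then
$$d\|y\|^2=\big(2\langle f_1+f_2,y\rangle+\|\Gamma\|_{HS}^2\big)dt+2\langle y,\Gamma dw\rangle .$$
* **Krylov–Bogoliubov** [11, Chapter 11]. A Feller semigroup has an invariant probability measure if the measures $T^{-1}\int_0^TP_t(0,\cdot)\,dt$, $T\ge1$, are tight.

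## 2. The nonlinear term

For $N\ge1$ put
$$J=N(N+A)^{-1},\qquad B=AJ=N(I-J).$$
An eigenvalue $\lambda$ of $A$ corresponds to the eigenvalue $N\lambda/(N+\lambda)$ of $B$. Hence $0\le B\le N$, and $B\uparrow A$ as $N\to\infty$. By the maximum principle, $J$ has a symmetric nonnegative kernel and $J1\le1$. So $J$ is a contraction on every $L^q$, as well as on every $H^\sigma$.

Throughout, either $k\in\{0,1\}$, or (R) and (S) hold and $2\le k\le m$. Define
$$X=\|B^{k/2}u\|^2+(1-\kappa)\|B^{k/2}\eta\|_{M^0}^2,\qquad D=\|B^{k/2}u\|_1 .$$
The energy $X$ is finite on all of $\mathcal H^0$. As $N\to\infty$,
$$X\uparrow\|u\|_k^2+(1-\kappa)\|\eta\|_{M^k}^2,\qquad D\uparrow\|u\|_{k+1}.\tag{3}$$
In Sections 2–5, the constants $c,C>0$ depend only on $\mathcal O,\kappa,\delta,\varphi,Q,m$. In particular they do not depend on $N$.

**Lemma 1.** *For $u\in H^1\cap L^r$,*
$$2\langle\varphi(u),B^ku\rangle\le\kappa D^2+CF_k .$$
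*Here $F_0=1$ and $F_k=(1+\|u\|_{k-1}^2)^{\ell_k}$ for $k\ge1$. The $\ell_k$ are positive integers depending only on $\varphi$ and $k$, and $\ell_1=1$.*

*Proof.* **Case $k=0$.** We have $\langle\varphi(u),u\rangle\le a_3|\mathcal O|$.

**Case $k=1$.** The function $g(x)=ax-\varphi(x)$ is nondecreasing and $g(0)=0$. So $G(x)=\int_0^xg$ is convex and nonnegative, with $G(0)=0$. Jensen's inequality gives $\int G(Ju)\le\int J(G(u))\le\int G(u)$. By convexity,
$$\langle g(u),Bu\rangle=N\langle g(u),u-Ju\rangle\ge N\int_{\mathcal O}\big(G(u)-G(Ju)\big)\ge0 .$$
Thus $\langle\varphi(u),Bu\rangle\le a\|u\|\,\|Bu\|\le a\|u\|D$, and Young's inequality gives the claim.

**Case $k=2$.** Increasing $p$ if necessary, assume $2\le p<4$. Put $v=Ju$ and $R=1+\|u\|_1$. Then
$$N(u-v)=Av=Bu,\qquad\|v\|_1\le R,\qquad\|v\|_3=D .$$
Since $B\le A$, we have $\|B^2u\|_{-1}\le D$. Since $B\le N$, we have $|B^2u|_6\le C\|B^2u\|_1\le CND$. Splitting $\varphi(u)=\varphi(v)+(\varphi(u)-\varphi(v))$ therefore gives
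$$\langle\varphi(u),B^2u\rangle\le CD\Big(\|\varphi(v)\|_1+N|\varphi(u)-\varphi(v)|_{6/5}\Big).$$
By (S) and Agmon's inequality,
$$\|\varphi(v)\|_1\le C(1+|v|_\infty^p)R\le CR+CR^{1+3p/4}D^{p/4}.$$
For the second term, (S) gives the pointwise bound $N|\varphi(u)-\varphi(v)|\le C(1+|u|+|v|)^p|Av|$. We apply Hölder's inequality, the embeddings $H^1\subset L^6$ and $H^{p/2-1}\subset L^{6/(5-p)}$, and interpolation between $H^1$ and $H^3$:
$$N|\varphi(u)-\varphi(v)|_{6/5}\le CR^p|Av|_{6/(5-p)}\le CR^p\|v\|_{1+p/2}\le CR^{1+3p/4}D^{p/4}.$$
Altogether $\langle\varphi(u),B^2u\rangle\le CR^4(D+D^{1+p/4})$. Since $1+p/4<2$, Young's inequality gives the claim.

**Case $3\le k\le m$.** Put $l=k-1\ge2$. We may assume $u\in H^l$, since otherwise $F_k=\infty$. As $\|B^ku\|_{-l}\le D$, by Young's inequality it suffices to prove
$$\|\varphi(u)\|_l\le C(1+\|u\|_l)^{\ell_k}.\tag{4}$$
First let $u$ be a finite combination of eigenfunctions. For $1\le|\alpha|\le l$, the derivative $\partial^\alpha\varphi(u)$ is a linear combination of terms
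$$\varphi^{(i)}(u)\,\partial^{\alpha_1}u\cdots\partial^{\alpha_i}u,\qquad \alpha_1+\dots+\alpha_i=\alpha,\quad|\alpha_j|\ge1 .$$
Since $d<2l$, Sobolev embedding bounds $|u|_\infty$ and each $|\partial^{\alpha_j}u|_{2l/|\alpha_j|}$ by $C\|u\|_l$. By Hölder's inequality, the $W^{l,2}$ norm of $\varphi(u)$ is then at most a polynomial in $\|u\|_l$.

It remains to check the boundary conditions. Clearly $\varphi(u)=0$ on $\partial\mathcal O$. If $0<2j<l$, then $2j\le2\lfloor m/2\rfloor-2$. So on $\partial\mathcal O$ all terms of $\Delta^j\varphi(u)$ with $i\ge2$ vanish by (R), which leaves $\varphi'(0)\Delta^ju=0$. Elliptic regularity now gives (4).

For general $u\in H^l$, the partial sums of the eigenfunction expansion converge in $H^l$, hence uniformly. Thus (4) follows by lower semicontinuity of the norm. ∎

## 3. The energy inequality

**Lemma 2.** *Along every solution, $X$ is a continuous semimartingale and*
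$$dX+c(X+D^2)\,dt\le CF_k\,dt+d\xi,\qquad d\langle\xi\rangle\le4\Theta_kX\,dt,\tag{5}$$
*where $\xi=2\int_0^\cdot\langle B^ku,Q\,dw\rangle$ is the local martingale part of $X$.*

*Proof.* Put $f=B^{k/2}u$ and $\zeta=B^{k/2}\eta$. We regard $f$ also as an element of $M^0$, constant in $s$.

The operator $B^k$ is symmetric and bounded on $H^{\pm1}$, $H^0$, $L^r$ and $L^{r'}$. So Itô's formula applies to $\|u\pm B^ku\|^2$. Subtracting the two identities gives
$$d\|f\|^2=\Big(-2\kappa D^2-2(1-\kappa)\langle\zeta,f\rangle_{M^0}+2\langle\varphi(u),B^ku\rangle+\|B^{k/2}Q\|_{HS}^2\Big)dt+d\xi .\tag{6}$$
Here $\|B^{k/2}Q\|_{HS}^2\le\Theta_k$. Consequently $d\langle\xi\rangle=4\sum_j\langle f,B^{k/2}Qe_j\rangle^2dt\le4\Theta_kX\,dt$.

By (2), the function $\zeta(t,s)$ vanishes at $s=0$ and has derivative $f(t)$ along each line $s-t=\text{const}$. Since $\mu'\le-\delta\mu$, along such a line
$$\frac d{dt}\Big(\mu(s)\|\zeta\|_1^2\Big)\le\mu(s)\Big(-\delta\|\zeta\|_1^2+2\langle\zeta,f\rangle_{H^1}\Big).$$
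Integrating over all these lines between any two times gives
$$d\|\zeta\|_{M^0}^2\le\Big(-\delta\|\zeta\|_{M^0}^2+2\langle\zeta,f\rangle_{M^0}\Big)dt .\tag{7}$$
In particular, the continuous process $\|\zeta\|_{M^0}^2$ has locally finite variation.

Add $1-\kappa$ times (7) to (6). The cross terms cancel, and Lemma 1 gives
$$dX+\big(\kappa D^2+\delta(1-\kappa)\|\zeta\|_{M^0}^2\big)dt\le(CF_k+\Theta_k)\,dt+d\xi .$$
Poincaré's inequality $\|f\|\le CD$ and $F_k\ge1$ now yield (5). ∎

## 4. Moments: proof of (b) and (c)

Let $\nu$ be any invariant probability measure on $\mathcal H^0$. No integrability is assumed.

**Lemma 3.** *For every integer $n\ge1$, with $C$ independent of $n$,*
$$I_{k,n}:=\int\|U\|_{\mathcal H^k}^{2n-2}\Big(\|U\|_{\mathcal H^k}^2+\|u\|_{k+1}^2\Big)d\nu\le C^n\int(F_k+n)^n\,d\nu .$$

*Proof.* We may assume that the right side is finite. For $\varepsilon>0$ let
$$h(x)=\int_0^xy^{n-1}e^{-\varepsilon y}\,dy .$$
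On $[0,\infty)$, the functions $h$ and $xh'(x)^2$ are bounded, $h'\ge0$, and $xh''(x)\le(n-1)h'(x)$. By (5) and the scalar Itô formula,
$$dh(X)+c\,h'(X)(X+D^2)\,dt\le C\,h'(X)(F_k+n)\,dt+h'(X)\,d\xi ,$$
and the last term is a true martingale.

Integrate over $t\in[0,1]$, take expectations, and integrate the initial condition against $\nu$. By invariance, the bounded terms $h(X(1))$ and $h(X(0))$ cancel. With $W=(C/c)(F_k+n)$ we get
$$\int e^{-\varepsilon X}X^{n-1}(X+D^2)\,d\nu\le\int e^{-\varepsilon X}X^{n-1}W\,d\nu\le\frac12\int e^{-\varepsilon X}X^n\,d\nu+2^{n-1}\int W^n\,d\nu .$$
The second inequality follows by separating the cases $W\le X/2$ and $W>X/2$.

The integral of $e^{-\varepsilon X}X^n$ is finite, so it can be absorbed on the left. Now let $\varepsilon\to0$ and then $N\to\infty$, using monotone convergence and (3). ∎

Put $\gamma_0=1$ and $\gamma_k=\ell_k\gamma_{k-1}$, so that $\gamma_1=1$. We claim that
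$$I_{k,n}\le(Cn^{\gamma_k})^n\qquad\text{for all }n\ge1.\tag{8}$$
For $k=0$ this is Lemma 3. If (8) holds for $k-1$, then
$$\|F_k\|_{L^n(\nu)}\le\big(1+C(n\ell_k)^{\gamma_{k-1}}\big)^{\ell_k}\le C'n^{\gamma_k},$$
and Lemma 3 gives (8) for $k$.

Fix $\gamma\ge\gamma_k$. By Jensen's inequality, (8), and $n^n\le e^nn!$,
$$\int\|U\|_{\mathcal H^k}^{2n/\gamma}\,d\nu\le I_{k,n}^{1/\gamma}\le C^n\,n! .$$
Summing the exponential series gives
$$\int\exp\big(\beta\|U\|_{\mathcal H^k}^{2/\gamma}\big)\,d\nu\le2\qquad\text{for }0<\beta\le1/(2C).$$
For $k\in\{0,1\}$ and $\gamma=1$, this is (b). For $k=m$ and $\gamma=\max(\gamma_m,3)$, it is the first bound in (c), with $q=2/\gamma$. The second integral in (c) is at most $I_{m,1}+I_{m,n}$ whenever $2n-2\ge\theta$. ∎

## 5. Existence: proof of (a)

Take $U_0=0$. Integrating (5) and localizing the martingale gives
$$\mathbb E\int_0^T(X+D^2)\,dt\le C\,\mathbb E\int_0^TF_k\,dt .$$
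For $k=0$ this bounds $\mathbb E\int_0^T\|u\|^2dt$ by $CT$. Taking next $k=1$ and letting $N\to\infty$, we obtain $\mathbb E\int_0^T\|u\|_2^2\,dt\le CT$.

Let $u^t(\tau)=u(t-\tau)\mathbf 1_{\tau<t}$ be the past of $u$, and let $\mathcal V=L^2(\mathbb R_+,e^{-\delta\tau/2}d\tau;H^2)$. By Fubini's theorem, $\int_0^T\|u^t\|_{\mathcal V}^2dt\le\frac2\delta\int_0^T\|u\|_2^2dt$. Hence
$$\frac1T\int_0^T\mathbb E\big(\|u(t)\|_2^2+\|u^t\|_{\mathcal V}^2\big)\,dt\le C .\tag{9}$$

By (2), $\eta(t)=Su^t$, where $(Sf)(s)=\int_0^sf(\tau)\,d\tau$. On scalar functions, $S$ is Hilbert–Schmidt from $L^2(e^{-\delta\tau/2}d\tau)$ to $L^2(\mu\,ds)$. Indeed, its squared Hilbert–Schmidt norm is
$$\int_0^\infty\mu(s)\int_0^se^{\delta\tau/2}\,d\tau\,ds,$$
which is finite because $\mu(s)\le\mu(0)e^{-\delta s}$. The operator $S:\mathcal V\to M^0$ is the tensor product of this scalar operator with the compact embedding $H^2\to H^1$. It is compact, since both factors are norm limits of finite-rank operators.

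Thus $U(t)$ is the image of $(u(t),u^t)$ under a fixed compact operator $H^2\times\mathcal V\to\mathcal H^0$. The image of the ball of radius $R$ has compact closure. By (9) and Chebyshev's inequality, $T^{-1}\int_0^TP_t(0,\cdot)\,dt$ gives this closure mass at least $1-C/R^2$. These measures are therefore tight, and the Krylov–Bogoliubov theorem applies. This completes the proof of Theorem 1. ∎

## 6. Complement: proof of Theorem 2

In this section constants may depend on an upper bound for $\int_0^\infty\mu$.

Hypothesis (S) was used only in the case $k=2$ of Lemma 1. Without it we still have, for some $\ell$,
$$\langle\varphi(u),B^2u\rangle\le\|\varphi(u)\|_1D\le C(1+|u|_\infty)^\ell\|u\|_1D .$$
So Lemmas 1–3 hold with $F_2=(1+|u|_\infty^2+\|u\|_1^2)^{\ell_2}$ for a suitable $\ell_2$. The induction (8) then goes through unchanged, provided that
$$\big\||u|_\infty\big\|_{L^n(\nu)}\le C\sqrt n\qquad(n\ge1).\tag{10}$$

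To prove (10), start the solution with law $\nu$, independently of $w$. Put
$$f=au-(1-\kappa)\int_0^\infty\mu A\eta\,ds,\qquad z(t)=\int_0^te^{-\kappa(t-\tau)A}\big(f\,d\tau+Q\,dw\big),\qquad Z=\sup_{t\le1}|z(t)|_\infty .$$
By Cauchy–Schwarz, $\|f\|\le C\|U\|_{\mathcal H^1}$. For $d\le3$ and $t\le1$, the heat kernel bound gives $\|e^{-\kappa tA}\|_{L^2\to L^\infty}\le Ct^{-3/4}$. By Hölder's inequality, the first part of $z$ is therefore bounded by $C(\int_0^1\|f\|^5d\tau)^{1/5}$.

Since $\Theta_2<\infty$, the second part of $z$ is a Gaussian element of $C([0,1];H^2)$, and $H^2\subset L^\infty$. Its norm has Gaussian tails by Fernique's theorem [11, Chapters 2 and 5]. Stationarity and Theorem 1(b) now give $\|Z\|_{L^n(\Omega)}\le C\sqrt n$.

Since $u(t)\in L^r$ for almost every $t$, invariance gives $u_0\in L^r$ a.s. Let $\rho(t)=e^{-\kappa tA}|u_0|\ge0$ and $y=u-z-\rho$. Then, pathwise, $y\in L^2(0,1;H^1)\cap L^r(0,1;L^r)$ and
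$$\partial_ty+\kappa Ay=-g(u),\qquad y(0)\le0,$$
where $g(x)=ax-\varphi(x)$ as before.

Where $y>Z$ we have $u>0$, and hence $g(u)\ge0$. Testing with $(y-Z)^+$ shows that $\|(y-Z)^+\|^2$ is nonincreasing, so $y\le Z$. Thus $u(1)\le2Z+\rho(1)$. The same argument applies to $-u$, and therefore
$$|u(1)|_\infty\le2Z+C\|u_0\| .$$
Since $U(1)$ has law $\nu$, this proves (10). ∎

## Appendix: the semigroup

Let $u_0\in H^0$, and let $f\in L^2(\Omega\times(0,T);H^{-1})$ be progressively measurable. By Pardoux's theorem for monotone equations [12], the equation without memory,
$$du=(-\kappa Au+\varphi(u)+f)\,dt+Q\,dw,$$
has a unique adapted solution in $L^2(\Omega\times(0,T);H^1)\cap L^r(\Omega\times(0,T)\times\mathcal O)$ with continuous paths in $H^0$.

By (2), the memory integral in (1) equals
$$\int_0^\infty\mu(s+t)A\eta_0(s)\,ds+(K*Au)(t),\qquad K(s)=\int_s^\infty\mu .$$
Replace $u$ in the convolution by a given adapted process $\tilde u$, and solve for $u$. If $\tilde y$ is the difference of two inputs and $y$ the difference of their outputs, then
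$$\tfrac d{dt}\|y\|^2+\kappa\|y\|_1^2\le2a\|y\|^2+\kappa^{-1}\|K*\tilde y\|_1^2 .$$
By Young's convolution inequality, $\tilde u\mapsto u$ is a contraction in the norm $(\mathbb E\int_0^Te^{-2bt}\|\cdot\|_1^2\,dt)^{1/2}$ once $b>\max(a,K(0)/\kappa)$. Its fixed point solves (1)–(2). The history $\eta$ is continuous in $M^0$ because right translation is strongly continuous there.

Finally, apply (6) and (7) with $k=0$ to the difference of two solutions. The noise cancels, and $\varphi'\le a$ gives, pathwise,
$$X\big(U(t)-U'(t)\big)\le e^{2at}X(U_0-U_0').$$
This gives uniqueness and continuous dependence, and hence the Markov and Feller properties.
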